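\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}

\title[Gram's law and the spacing of $a$-points]{Gram's law and the spacing of the $a$-points of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vertical distribution of the solutions of $\zeta(s)=a$, for fixed $a\ne0$, on the scale of their mean spacing. We prove that Gram's law holds for them at least half of the time: asymptotically at least half of all Gram intervals contain exactly one $a$-point.

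For one half of the $a$-points we determine the spacing law. The normalised gap to the next $a$-point is $1+C/(2\sqrt{\log\log T})$, where $C$ is asymptotically a standard Cauchy variable. These $a$-points stay close to an arithmetic progression for about $\sqrt{\log\log T}$ steps, and we find the limit law of their deviation from it. In particular the GUE law conjectured for the zeros is false for every $a\neq0$.

We also obtain the constant in Selberg's three-quarters conjecture when the values $a$ and $-a$ are counted together. At most a quarter of these points lie to the right of the critical line, and along suitable sequences of heights equality holds for all but countably many $a$ on a given circle. The theorems extend to moving targets of size $\exp(O(\sqrt{\log\log t}))$. None of them assumes the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex number $a\ne0$. Landau \cite{BLL} showed that the roots of $\zeta(s)=a$, called $a$-points, have the same asymptotic density as the zeros, and Levinson \cite{Levinson} that almost all of them lie near the critical line. Selberg \cite{Amalfi} (see also \cite{Tsang}) examined their real parts more closely. Assuming RH, he found that one half of them lie to the left of the line, at distances of order $\sqrt{\log\log T}/\log T$ which follow a Gaussian law. He conjectured that the other half divide equally between the two sides, so that three quarters lie to the left in all.

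Much less seems to be known about the ordinates. For the zeros there are two classical questions: how often a Gram interval contains exactly one zero, which is Gram's law (see \cite{Trudgian}), and how the gaps between consecutive zeros are distributed. We take up both questions for the $a$-points.

\subsection{An observation}
Our starting point is Goulden's work \cite{Goulden} on $\zeta(s)=f(s)$ for a growing target $f$. When $|f|$ dominates $|\zeta|$ near the critical line, the solutions move to the left, and the functional equation ties their ordinates to the Gram points. His results on Gram's law need $\log|f|/\sqrt{\log\log T}\to\infty$, so that $f$ dominates at almost all heights. This excludes constants.

However, $\log|\zeta(\frac12+it)|$ is large and negative half of the time, and it keeps its sign over many consecutive Gram intervals. On those stretches a constant dominates $\zeta$ just as a growing target would. Moreover, the solutions there are governed by the values of $\zeta$ many mean spacings away from the critical line, where a short Dirichlet polynomial describes $\log\zeta$ with error $o(1)$. Their spacing can therefore be computed without any knowledge of the spacing of the zeros.

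\subsection{The two regimes}
Write $\log|\zeta|\approx X\sqrt{\frac12\log\log T}$ near $\frac12+it$, so that $X$ is roughly a standard Gaussian. There are two regimes, each of probability $\frac12$ (Proposition~\ref{prop:local}).
\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
regime & $(\frac12-\beta)\log T$ & normalised gaps & Gram's law\\
\midrule
$X<0$ & $\sim|X|\sqrt{\frac12\log\log T}$ & $1+o(1)$ & holds almost always\\
$X>0$ & $o(\sqrt{\log\log T})$ & not treated here & not treated here\\
\bottomrule
\end{tabular}
\end{center}
In the first regime the $a$-points lie at a distance $\delta\approx|X|\sqrt{\frac12\log\log T}/\log T$ from the line. Their spacing is close to $2\pi/(\log T+\Re\frac{\zeta'}{\zeta}(\frac12+\delta+it))$. The logarithmic derivative is a Gaussian of size $1/\delta$, and after multiplication by $\delta$ it is independent of $X$. So the deviation from the mean spacing is a quotient of two independent Gaussians, which has a Cauchy law.

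\subsection{Main results}
List the $a$-points above some fixed height as $\rho_j=\beta_j+i\gamma_j$, with multiplicity and by increasing ordinate. Call $\rho_j$ \emph{detached} if
\[
(\tfrac12-\beta_j)\log\gamma_j>(\log\log\gamma_j)^{1/3}.
\]
Fix $\omega\in\mathbb R$ and define $\tau_m$ by $\theta(\tau_m)=m\pi+\omega$; the classical Gram points have $\omega=0$. Call a Gram interval $(\tau_{m-1},\tau_m]$ \emph{locked} if it contains exactly one $\gamma_j$, and the corresponding $\rho_j$ is detached. That $a$-point is then simple.

\begin{mainthm}[Gram's law; Theorem~\ref{thm:gram}]
For every $a\ne0$ and every $\omega$, the locked Gram intervals have density $\frac12$. Hence Gram's law for the $a$-points holds on a set of lower density at least $\frac12$.

More generally, let $K=K(T)$ be a positive integer with $K/\sqrt{\log\log T}\to u\in[0,\infty]$. The proportion of the $\tau_m\in(T,2T]$ that are followed by $K$ locked intervals tends to an explicit limit $p(u)$, with $p(0)=\frac12$ and $p(\infty)=0$.
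\end{mainthm}

\begin{mainthm}[The spacing law; Theorem~\ref{thm:spacing}]
Let $a\ne0$. Asymptotically one half of the $a$-points are detached. For every real $v$, the number of detached $\rho_j$ with $T<\gamma_j\le2T$ and
\[
\frac{\log T}{2\pi}(\gamma_{j+1}-\gamma_j)\le1+\frac{v}{2\sqrt{\log\log T}}
\]
is
\[
\Bigl(\frac14+\frac{\arctan v}{2\pi}+o(1)\Bigr)\frac{T\log T}{2\pi}.
\]
If $K\sim u\sqrt{\log\log T}$ with $0<u<\infty$, then over the detached $\rho_j$ with $T<\gamma_j\le 2T$,
\[
\frac{\log T}{2\pi}(\gamma_{j+K}-\gamma_j)-K\ \longrightarrow\ X'\sqrt{\frac1{8\pi^2}\log\Bigl(1+\frac{2\pi^2u^2}{X^2}\Bigr)}
\]
in distribution, where $X$ and $X'$ are independent standard Gaussians.
\end{mainthm}

Consequently, any limiting distribution of the normalised gaps between all the $a$-points has an atom of mass at least $\frac12$ at $1$. The $a$-points obey neither the GUE law nor any other continuous spacing law.

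\begin{mainthm}[Three quarters; Theorem~\ref{thm:right}]
Let $q_a(T)$ be the proportion of the solutions of $\zeta(s)=\pm a$ with $T<\gamma\le2T$ that have $\beta>\frac12$.
\begin{enumerate}
\item[(i)] For every $a\ne0$, $q_a(T)\le\frac14+o(1)$. In particular, if $a$ is purely imaginary, then a proportion at least $\frac34-o(1)$ of the $a$-points with $T<|\gamma|\le2T$ have $\beta\le\frac12$.
\item[(ii)] Let $r>0$. Every sequence $T\to\infty$ has a subsequence along which, for all but countably many $a$ with $|a|=r$, the proportions of these solutions with $\beta<\frac12$ and with $\beta>\frac12$ tend to $\frac34$ and $\frac14$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Moving targets at the threshold; Theorems~\ref{thm:gram}, \ref{thm:spacing} and~\ref{thm:right}]
Let $f$ be a slowly growing target, as in Section~\ref{sec:targets}, with $\log|f(iT)|/\sqrt{\frac12\log\log T}\to\nu\in[0,\infty)$. Let $\Phi$ be the standard normal distribution function. Then the locked intervals and the detached solutions of $\zeta(s)=f(s)$ both have density $\Phi(\nu)$. The limit laws of Theorem~B hold over the detached solutions, with $|X|$ replaced by $\nu-X$ conditioned to be positive. The bound in Theorem~C\textup{(i)} holds for $\pm f$, and Theorem~C\textup{(ii)} for the rotations $\pm e^{i\varphi}f$, with $\frac14$ and $\frac34$ replaced by $\frac12(1-\Phi(\nu))$ and $\frac12(1+\Phi(\nu))$.
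\end{mainthm}

Theorem~D concerns the range left open in the third problem at the end of \cite{Goulden}. It shows that the growth condition in \cite[Theorem~E]{Goulden}, under which almost no solutions lie to the right of the line, cannot be replaced by $\log|f|\gg\sqrt{\log\log T}$.

We do not prove Selberg's conjecture for a single value $a$: Theorem~C does not exclude opposite biases for $a$ and $-a$. Nor do we determine the spacing of the $a$-points that are not detached.

\subsection{Relation to earlier work}
Locating a solution through the value of $\zeta$ at its mirror image is the balance-point principle of \cite{Goulden}; see also \cite{SSS}. Dividing the heights according to which term of a sum dominates is an idea of Selberg \cite{Amalfi} and of Bombieri and Hejhal \cite{BH}. Theorem~\ref{thm:spacing} contains Selberg's law for the real parts, without RH but also without an error term. Gonek, Lester and Milinovich \cite{GLM} showed on RH that at least half of the $a$-points are simple. Lester \cite{Lester} showed that at most half of them lie on the critical line, by bounding $|\zeta|$ at shifted Gram points. Theorem~C(i) combines a bound of the same kind with the argument principle.

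The Gaussian behaviour of $\log\zeta$ and $\zeta'/\zeta$ on mesoscopic scales is well understood \cite{Bourgade,LesterLD,SW}. Section~\ref{sec:prelim} proves the form we need by Selberg's methods \cite{Selberg46}, with the primes split into two ranges as in \cite{RS}. To our knowledge, the results on Gram's law, on the spacings and on the pair $\pm a$ have not appeared in the literature.

\subsection{Organisation}
Section~\ref{sec:prelim} identifies the limit of $\log\zeta$ near a random height. Section~\ref{sec:local} deduces the positions of the solutions in a short window. Sections~\ref{sec:gram}, \ref{sec:spacing} and~\ref{sec:right} treat Gram's law, the spacings and the solutions to the right of the line. Section~\ref{sec:open} lists open problems.

\subsection*{Notation}
We write $\zeta(s)=\chi(s)\zeta(1-s)$, and $\theta$ is the Riemann--Siegel theta function. For bounded $\sigma$ and large $t$, Stirling's formula gives
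\begin{equation}\label{eq:chi}
\log\chi(\sigma+it)=(\tfrac12-\sigma)\log\frac t{2\pi}-2i\theta(t)+O(1/t),\qquad 2\theta'(t)=\log\frac t{2\pi}+O(1/t).
\end{equation}
For large $T$ put
\[
L=\log T,\qquad\lambda=\log\log T,\qquad V=\sqrt{\lambda/2},\qquad\Delta=V/L,\qquad N_T=TL/2\pi .
\]
In probabilistic statements $t$ is uniform on $[T,2T]$. Near $\frac12+it$ we use the coordinate $z=x+iy$ given by $s(z)=\frac12+it+\Delta z$, and we put
\[
\mathbb H=\{x>0\},\qquad \D=\{\lambda^{-1/4}\le x\le\lambda^2,\ |y|\le\lambda^2\}.
\]
The letter $p$ in a sum or product denotes a prime. Implied constants may depend on the target.

\section{Preliminaries}\label{sec:prelim}

\subsection{Targets}\label{sec:targets}
A \emph{target of level $\nu$} is one of the following. Either it is a constant $f=a\ne0$, and then $\nu=0$ and $\varphi_0=\arg a$. Or it is a function $f$, analytic and polynomially bounded in a half-plane $t>t_0$, such that as $t\to\infty$:
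\begin{enumerate}
\item[(S1)] $|f(\sigma+it)|\to\infty$ uniformly for $\sigma\ge-1$;
\item[(S2)] $f'(\sigma+it)\ll|f(\sigma+it)|/t$ uniformly for bounded $\sigma$;
\item[(S3)] a continuous branch of $\arg f(\sigma+it)$ tends to $\varphi_0$, uniformly for $-1\le\sigma\le2$;
\item[(S4)] $\log|f(it)|/\sqrt{\frac12\log\log t}\to\nu\in[0,\infty)$.
\end{enumerate}
These functions are slowly growing targets in the sense of \cite{Goulden}. From now on $f$ is a fixed target, and $\rho_j=\beta_j+i\gamma_j$ are the solutions of $\zeta(s)=f(s)$. Detached solutions and locked intervals are defined as before.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(a)] There are $(1+o(1))N_T$ solutions with $T<\gamma\le2T$, and $O(L)$ in any range of length $1$ at height $\asymp T$.
\item[(b)] There is $\sigma_1$ such that all solutions of large height have $\beta<\sigma_1$, and such that the following holds uniformly for small $\varepsilon\ge0$. The function $\zeta-(1+\varepsilon)f$ does not vanish on the segment $\sigma=\sigma_1$, $T-1\le t\le2T+1$, and its argument changes by $O(T)$ along any part of it. Its argument changes by $O(L)$ along any zero-free segment from $\frac12+it$ to $\sigma_1+it$ with $t\asymp T$.
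\item[(c)] The number of solutions with $T<\gamma\le2T$ and $|\beta-\frac12|>\lambda^2/L$ is $O(N_T/\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) follows from the counting formula with error $O(\log T)$. This is due to Landau \cite{BLL} for constants, and is part of \cite[Theorem~E]{Goulden} for growing targets.

(b) If $f$ is not the constant $1$, choose $\sigma_1$ so that $|\zeta-1|<\frac12|1-f|$ for $\sigma\ge\sigma_1$ and large $t$. For a growing target $\sigma_1=2$ will do. If $f=1$, take $\sigma_1=4$, since $|2^s(\zeta(s)-1)-1|<\frac12$ for $\sigma\ge4$. The claims about the vertical segment follow. The horizontal segments are bounded by Backlund's argument \cite[\S9.4]{Titchmarsh}.

(c) For constants this is Levinson's theorem \cite{Levinson}. For a growing target apply Littlewood's lemma \cite[\S9.9]{Titchmarsh} on $[\frac12,2]\times[T,2T]$. On $\sigma=2$ we have $|\zeta-f|\ge1$, and $\arg(\zeta-f)$ is bounded. So
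\[
2\pi\sum_{T<\gamma\le2T}\max(\beta-\tfrac12,0)\le\int_T^{2T}\log\bigl(|\zeta|+|f|\bigr)(\tfrac12+it)\,dt+O(L)\ll T\lambda ,
\]
by concavity of the logarithm, the mean square of $\zeta$, and (S4). By \cite[Theorem~E]{Goulden}, the mean of $\beta-\frac12$ over this range is $-(1+o(1))\log|f(iT)|/L$, so $\sum(\beta-\frac12)\ll T\lambda$. Hence $\sum|\beta-\frac12|\ll T\lambda$, which gives (c).
\end{proof}

\subsection{A Dirichlet polynomial for \texorpdfstring{$\log\zeta$}{log zeta}}
Put $M=\exp(L\lambda^{-1/8})$. Let $\Lambda_M(k)=\Lambda(k)$ for $k\le M$, and $\Lambda_M(k)=\Lambda(k)\log(M^2/k)/\log M$ for $M<k\le M^2$. Define
\[
P(s)=\sum_{2\le k\le M^2}\frac{\Lambda_M(k)}{k^s\log k}.
\]

\begin{lemma}\label{lem:approx}
With probability $1-o(1)$, $\zeta(s(z))$ has no zeros in the half-strip $x\ge\lambda^{-1/4}$, $|y|\le\lambda^2$, and $|\log\zeta(s(z))-P(s(z))|\le1/\lambda$ there.
\end{lemma}
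\begin{proof}
Write $\varrho=b+ic$ for the nontrivial zeros of $\zeta$. By Selberg's density theorem \cite[Thm.~1]{Selberg46}, the number with $b>\sigma$ and $|c|\le3T$ is $\ll T^{1-(\sigma-1/2)/4}L$, uniformly for $\frac12\le\sigma\le1$. Put $\delta=\lambda^{-1/4}\Delta$, $h=2\lambda^2\Delta$ and
\[
Q(t)=\sum_\varrho\frac{1+M^{2b-1}}{h^2+(c-t)^2}.
\]
The probability that some zero has $b>\frac12+\frac\delta2$ and $|c-t|\le h$ is $\ll hLT^{-\delta/8}=o(1)$. Since $M=T^{o(1)}$, partial summation gives $\sum_{|c|\le3T}M^{2b-1}\ll TL$. The zeros with $|c|>3T$ contribute $O(ML/T)$ to $Q$. Hence $\E Q\ll L/h$. So with probability $1-o(1)$ there is no zero of the kind just described, and $Q(t)\le\lambda L/h$. Fix such a $t$.

Let $s=\sigma+iv$ with $\sigma\ge\frac12+\delta$ and $|v-t|\le h/2$. Then $|s-\varrho|\ge\delta/2$ if $|c-t|\le h$, and $|s-\varrho|\ge|c-t|/2$ otherwise. In both cases
\[
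|s-\varrho|^2\ge\frac{\delta^2}{8h^2}\bigl(h^2+(c-t)^2\bigr).
\]
Selberg's explicit formula \cite[Thm.~14.20]{Titchmarsh}, which is unconditional, gives
\[
\frac{\zeta'}{\zeta}(s)-P'(s)=\frac1{\log M}\sum_\varrho\frac{M^{\varrho-s}-M^{2(\varrho-s)}}{(s-\varrho)^2}+O\Bigl(\frac{M^{3/2-\sigma}}{T^2}\Bigr).
\]
The error term accounts for the pole and the trivial zeros. Each numerator is at most $2M^{1/2-\sigma}(1+M^{2b-1})$ in modulus. Integrating from $s$ to $+\infty+iv$, we obtain
\[
\log\zeta(s)-P(s)\ll\frac{M^{-\delta}h^2Q(t)}{\delta^2\log^2M}+\frac1T\ll\lambda^4\exp\bigl(-\lambda^{1/8}/\sqrt2\bigr).\qedhere
\]
\end{proof}

Let $\epsilon_p$ be independent and uniform on the unit circle, and put $\epsilon_{p^l}=\epsilon_p^l$.

\begin{lemma}\label{lem:model}
Let $c_k$ be uniformly bounded complex numbers, depending on $T$ and supported on the prime powers $k\le M^2$. Put
\[
F=\Re\sum_kc_kk^{-1/2-it},\qquad F^*=\Re\sum_kc_kk^{-1/2}\epsilon_k .
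\]
Then $\E e^{iF}=\E e^{iF^*}+o(1)$, and $\E F^{2j}\ll_j\bigl(1+\sum_p|c_p|^2/p\bigr)^j$ for each fixed $j$.
\end{lemma}
\begin{proof}
Let $M_1=T^{1/\lambda^3}$, and write $F=F_1+F_2$ according as $k\le M_1$ or $k>M_1$. Split $F^*$ in the same way. Put $J_1=2\lfloor\lambda^2\rfloor$ and $J_2=2\lfloor\log^2\lambda\rfloor$, so that $M_1^{J_1}M^{2J_2}=T^{o(1)}$. For $j_1\le J_1$ and $j_2\le J_2$, the product $F_1^{j_1}F_2^{j_2}$ is a linear combination of functions $(m/n)^{it}$ with $mn\le T^{o(1)}$. The absolute values of its coefficients sum to at most $T^{o(1)}$. The functions with $m\ne n$ have mean $O(T^{-1+o(1)})$, so
\begin{equation}\label{eq:moments}
\E F_1^{j_1}F_2^{j_2}=\E(F_1^*)^{j_1}(F_2^*)^{j_2}+O(T^{-1/2}).
\end{equation}

Grouping the powers of each prime expresses $F^*$ as a sum of independent centred variables, bounded by $A_p=\sum_l|c_{p^l}|p^{-l/2}$. Hoeffding's inequality gives $\E(F^*)^J\le(CJv)^{J/2}$ for even $J$, where $v=\sum_pA_p^2$ and $C$ is absolute. With \eqref{eq:moments} this proves the second claim. The same bound holds for $F_1^*$ and $F_2^*$, with $v_1\ll\lambda$ and $v_2\ll\log\lambda$.

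For $l=1,2$, replace $e^{iF_l}$ by its Taylor polynomial of degree $J_l-1$. The error in the product is at most $r_1+r_2+r_1r_2$, where $r_l=F_l^{J_l}/J_l!$. The corresponding quantities for $F^*$ satisfy $\E(r_l^*)^2\le(2Ce^2v_l/J_l)^{J_l}=o(1)$. Now apply \eqref{eq:moments} to the product of the Taylor polynomials and to $r_1+r_2+r_1r_2$.
\end{proof}

\subsection{The Gaussian limit}
Let $B$ be a complex Brownian motion with $\E|B(v)|^2=v$. Define a random holomorphic function on $\mathbb H$ by
\[
G(z)=\int_0^\infty(e^{-vz}-e^{-v})\,\frac{dB(v)}{\sqrt v}.
\]
Its values are circularly symmetric Gaussians. The joint law of its increments is invariant under vertical translation, and
\begin{equation}\label{eq:cov}
\E|G'(z)|^2=\frac1{4x^2},\qquad\E|G(z+iv)-G(z)|^2=\log\Bigl(1+\frac{v^2}{4x^2}\Bigr)\qquad(v\in\mathbb R).
\end{equation}
Define real random variables $X_T$, $U_T$ and a random entire function $G_T$ by
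\[
P(s(1))=VX_T+iU_T,\qquad G_T(z)=P(s(z))-P(s(1)).
\]

\begin{proposition}\label{prop:field}
\begin{enumerate}
\item[(a)] $(X_T,\,U_T\bmod2\pi,\,G_T)$ converges in distribution to $(X,U,G)$, the last coordinate having the topology of locally uniform convergence on $\mathbb H$. Here $X$ is a standard Gaussian, $U$ is uniform on $\mathbb R/2\pi\mathbb Z$, and $X,U,G$ are independent.
\item[(b)] With probability $1-o(1)$, $\max_{\D}|G_T|\le\lambda^{1/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The coefficient of $k^{-1/2-it}$ in $G_T(z)$ is $b_k(z)=(k^{-\Delta z}-k^{-\Delta})\Lambda_M(k)/\log k$. Note that $\Delta\log M\to\infty$. Since $\sum_{p\le y}(\log p)/p=\log y+O(1)$, we have
\begin{equation}\label{eq:mertens}
\sum_p\frac{g(\Delta\log p)}p\longrightarrow\int_0^\infty g(v)\,\frac{dv}v
\end{equation}
for every continuous $g$ with $g(v)\ll ve^{-cv}$ for some $c>0$.

(a) By Lemma~\ref{lem:model} and \eqref{eq:mertens}, $\E|G_T(z)|^2$ is bounded on compact subsets of $\mathbb H$. So the laws of $G_T$ are tight, by the mean value inequality and Montel's theorem. It remains to compute $\lim\E e^{iF}$ for
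\[
F=\alpha X_T+jU_T+\Re\sum_l\eta_lG_T(z_l),
\]
where $\alpha\in\mathbb R$, $j\in\mathbb Z$, and the finitely many $\eta_l\in\mathbb C$ and $z_l\in\mathbb H$ are fixed. Lemma~\ref{lem:model} applies, with
\[
c_k=\frac{\Lambda_M(k)}{\log k}\,k^{-\Delta}\Bigl(\frac\alpha V-ij\Bigr)+\sum_l\eta_lb_k(z_l),
\]
and $\E e^{iF^*}$ is a product over primes of factors of modulus at most $1$.

Suppose $j\ne0$. Then $|c_p|\ge\frac12$ for $p\le e^{c/\Delta}$, where $c>0$ is a small constant. The factor at $p$ is $1-|c_p|^2/4p+O(p^{-3/2})$, so the product tends to $0$.

Suppose $j=0$. Then $c_k\ll V^{-1}+\min(1,\Delta\log k)$, so $\max_pA_p\to0$ and Lindeberg's theorem applies. The variance of $F^*$ is $\frac12\sum_k|c_k|^2/k$, and the higher prime powers contribute $o(1)$ to it. The terms in $\alpha^2$ contribute $\alpha^2(\log(1/\Delta)+O(1))/2V^2\to\alpha^2$. The cross terms are $O(1/V)$ by \eqref{eq:mertens}. The remaining terms tend to the variance of $\Re\sum_l\eta_lG(z_l)$, again by \eqref{eq:mertens}.

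(b) Let $\D'$ be the set of points within $\frac12\lambda^{-1/4}$ of $\D$. For $z\in\D'$ we have
\[
b_p(z)\ll\min\bigl(\lambda^2\Delta\log p,\ p^{-\Delta\lambda^{-1/4}/2}\bigr),
\]
so $\sum_p|b_p(z)|^2/p\ll\log\lambda$. By the mean value inequality and Lemma~\ref{lem:model},
\[
\E\max_\D|G_T|^{20}\ll\lambda^{1/2}\iint_{\D'}\E|G_T(z)|^{20}\,dx\,dy\ll\lambda^{9/2}(\log\lambda)^{10}=o(\lambda^5).
\]
Markov's inequality completes the proof.
\end{proof}

\section{The solutions in a short window}\label{sec:local}

Call $t\in[T,2T]$ \emph{good} if the conclusions of Lemma~\ref{lem:approx} and Proposition~\ref{prop:field}(b) hold, and every solution with $|\gamma-t|\le\lambda^{1/4}\Delta$ has $|\beta-\frac12|\le\lambda^2\Delta$. By Lemma~\ref{lem:known}(c), the last condition fails with probability $\ll\lambda^{1/4}\Delta L/\lambda=o(1)$. So $t$ is good with probability $1-o(1)$.

A sequence of pairs $(T,t)$ with $T\to\infty$ is \emph{regular} if $t$ is eventually good and $(X_T,U_T\bmod2\pi,G_T)$ tends to a limit $(X,U,G)$ with $X\ne\nu$. The following proposition is deterministic.

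\begin{proposition}[The two regimes]\label{prop:local}
Fix $R>0$ and a regular sequence. The number of solutions in the window $|\gamma-t|\le R\Delta$ is $(R/\pi+o(1))V$, and for large $T$ the following holds.
\begin{enumerate}
\item[(a)] If $X>\nu$, none of these solutions is detached.
\item[(b)] If $\xi:=\nu-X>0$, all of them are simple and detached, and $|\zeta|<|f|$ on the critical line throughout the window. Write
\[
\rho_j=\tfrac12+it-\Delta\overline{w_j},\qquad y_j=\Im w_j=(\gamma_j-t)/\Delta .
\]
Then $\Re w_j=\xi+o(1)$ and $y_{j+1}-y_j=(2\pi+o(1))/V$. There are holomorphic functions $g_T$, tending to $G$ locally uniformly on $\mathbb H$, and integers $k_T$, such that
\begin{align}
V(w_k-w_j)+g_T(w_k)-g_T(w_j)&=2\pi i(k-j),\label{eq:lattice}\\
2\theta(\gamma_j)+U+\varphi_0+\Im G(\xi+iy_j)&=2\pi(j+k_T)+o(1).\label{eq:phase}
\end{align}
Here $U$ denotes a fixed real representative. All estimates are uniform over the solutions in the window.
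\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the mirror equation.} For $w\in\D$ let $s^*(w)=\frac12+it-\Delta\bar w$ be the mirror image of $s(w)$ in the critical line. The functional equation gives
\[
\overline{\zeta(s^*(w))}=\overline{\chi(s^*(w))}\,\zeta(s(w)),
\]
and \eqref{eq:chi} gives $\overline{\log\chi(s^*(w))}=Vw+2i\theta(t)+O(\lambda^3/L)$. By (S2)--(S4), $\log f(s)=V\nu_T+i\varphi_T+O(1/T)$ for $|s-\frac12-it|\le1$, where $\nu_T\to\nu$ and $\varphi_T\to\varphi_0$. This is trivially true for a constant target as well. So by Lemma~\ref{lem:approx},
\[
\overline{(\zeta/f)(s^*(w))}=e^{\Psi(w)},\qquad\Psi(w)=V(w+X_T-\nu_T)+ic_T+g_T(w),
\]
where $c_T=2\theta(t)+U_T+\varphi_T$, and $g_T$ is holomorphic on $\D$ with $g_T=G_T+O(1/\lambda)$. Thus $s^*(w)$ is a solution if and only if $\Psi(w)\in2\pi i\mathbb Z$.

\emph{Step 2: the size of $\zeta$.} Put $x^-=\max(-x,0)$. Since $|G_T|\le\lambda^{1/4}$ on $\D$, Lemma~\ref{lem:approx} and Step~1 give
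\begin{equation}\label{eq:size}
\log|\zeta(s(z))|=V(X_T+x^-)+O(\lambda^{1/4})\qquad(\lambda^{-1/4}\le|x|\le\lambda^2,\ |y|\le\lambda^2).
\end{equation}
For $|y_0|\le\lambda$, apply the maximum principle to $\zeta(s(z))\exp(-\cos(z-iy_0))$ on the rectangle $|x|\le\lambda^{-1/4}$, $|y-y_0|\le2\lambda$. The second factor has modulus $\exp(-\cos x\cosh(y-y_0))\le1$. On the horizontal sides this is at most $\exp(-L^2/4)$, while $|\zeta|\le e^L$. On the vertical sides we use \eqref{eq:size}. Evaluating at $y=y_0$, we get
\begin{equation}\label{eq:upper}
\log|\zeta(s(z))|\le VX_T+O(\lambda^{1/4})\qquad(|x|\le\lambda^{-1/4},\ |y|\le\lambda).
\end{equation}
As $t$ is good, no solution in the window has $|x|>\lambda^2$.

\emph{Step 3: the case $X>\nu$.} Here $|\zeta|>|f|$ in the range of \eqref{eq:size}. So every solution in the window has $|x|<\lambda^{-1/4}$. Then $|\beta-\frac12|L<\lambda^{1/4}$, and the solution is not detached.

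The functions $V^{-1}\log|(\zeta-f)(s(z))|$ are subharmonic, and locally uniformly bounded above by \eqref{eq:size} and \eqref{eq:upper}. Off the imaginary axis they converge pointwise to $X+x^-$. By compactness of such families \cite[Thm.~4.1.9]{Hormander} they converge in $L^1_{\mathrm{loc}}$, so their Laplacians converge vaguely. That is, $2\pi/V$ times the counting measure of the solutions tends to length measure on the imaginary axis. The window therefore contains $(R/\pi+o(1))V$ solutions.

\emph{Step 4: the case $X<\nu$.} By \eqref{eq:size} and \eqref{eq:upper}, $|\zeta|<|f|$ for $-\lambda^{-1/4}\le x\le\lambda^2$ and $|y|\le\lambda$. By \eqref{eq:size} again, every solution in the window is $s^*(w)$ with $\Re w=\xi+o(1)$.

On the rectangle $|\Re w-\xi|\le\xi/2$, $|\Im w|\le R+2$, the function $(\Psi(w)-ic_T)/V$ converges uniformly to $w-\xi$. By Rouch\'e's theorem, for $|v|\le R+1$ the equation $\Psi(w)=i(c_T+Vv)$ has exactly one root $w(v)$ in the rectangle. This root is simple, and uniformly in $v$,
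\[
w(v)=\xi+iv+o(1),\qquad w'(v)=iV/\Psi'(w(v))=i+o(1).
\]
So the solutions in the window correspond to the points $w(v)$ with $c_T+Vv\in2\pi\mathbb Z$ and $|\Im w(v)|\le R$, and their ordinates increase with $v$. They are simple, and they are detached because $(\frac12-\beta)L\sim\xi V$. Consecutive values of $v$ differ by $2\pi/V$. This gives the spacing of the $y_j$, their number, and \eqref{eq:lattice}.

Finally, $\Im\Psi(w_j)/2\pi-j$ is an integer independent of $j$, and $2\theta(\gamma_j)=2\theta(t)+Vy_j+o(1)$ by \eqref{eq:chi}. This gives \eqref{eq:phase}.
\end{proof}

Given any sequence $T\to\infty$, the random heights $t$ can be realised on one probability space so that $(T,t)$ is almost surely regular, with limit distributed as in Proposition~\ref{prop:field}(a). To see this, apply Skorokhod's representation theorem to $(X_T,U_T\bmod2\pi,G_T)$ together with the indicator that $t$ is good. Then draw each $t$ from its conditional law given these data.

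The next lemma passes from windows to averages over all solutions. Its content is that the exceptional heights carry only $o(N_T)$ solutions.

\begin{lemma}[Averaging]\label{lem:average}
Let $(t_j)$ be either $(\gamma_j)$ or $(\tau_j)$, and let $F_T(j)$ be uniformly bounded numbers. Suppose that
\[
\frac\pi V\sum_{|t_j-t|\le\Delta}F_T(j)\longrightarrow H(X,U,G)
\]
along every regular sequence whose limit lies in a certain set of probability $1$. Then
\[
\frac1{N_T}\sum_{T<t_j\le2T}F_T(j)\longrightarrow\E H(X,U,G).
\]
\end{lemma}
\begin{proof}
Only $O(L)$ of the $t_j$ are within $\Delta$ of $T$ or $2T$, and $2\pi\Delta/VT=1/N_T$. Hence
\begin{equation}\label{eq:fubini}
\E\,\frac\pi V\sum_{|t_j-t|\le\Delta}F_T(j)=\frac1{N_T}\sum_{T<t_j\le2T}F_T(j)+o(1).
\end{equation}
Realise the heights as above, and put $n_T=\frac\pi V\#\{j:|t_j-t|\le\Delta\}$. Then $n_T\to1$ almost surely, by Proposition~\ref{prop:local} for the solutions and by \eqref{eq:chi} for the Gram points. Also $\E n_T\to1$, by \eqref{eq:fubini} with $F_T=1$. By Scheff\'e's lemma, $n_T\to1$ in $L^1$. The window sums in the hypothesis are $O(n_T)$, so they are uniformly integrable, and their expectations converge to $\E H$.
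\end{proof}

\section{Gram's law}\label{sec:gram}

Put $\xi=\nu-X$. For $\xi>0$ and $0\le u<\infty$, let $O_u$ be the oscillation (maximum minus minimum) of $\Im G(\xi+iy)$ over $0\le y\le2\sqrt2\,\pi u$. Define
\[
p(u)=\E\Bigl[\mathbf 1_{\xi>0}\max\Bigl(1-\frac{O_u}{2\pi},\,0\Bigr)\Bigr],\qquad p(\infty)=0 .
\]
Then $p(0)=\Phi(\nu)$. By \eqref{eq:cov}, $O_u\to\infty$ in probability on the event $\xi>0$, so $p(u)\to0$ as $u\to\infty$.

\begin{theorem}\label{thm:gram}
Let $f$ be a target of level $\nu$, and let $K=K(T)$ be a positive integer with $K/\sqrt\lambda\to u\in[0,\infty]$. The number of $\tau_m\in(T,2T]$ for which the $K$ Gram intervals in $(\tau_m,\tau_{m+K}]$ are all locked is $(p(u)+o(1))N_T$.
\end{theorem}
\begin{proof}
The case $u=\infty$ follows from the finite cases, by monotonicity in $K$. Let $u<\infty$, and put $v=2\sqrt2\,\pi u=\lim2\pi K/V$. Let $F_T(m)$ be the indicator of the stated property. Take a regular sequence, and apply Proposition~\ref{prop:local} with $R=v+2$. If $X>\nu$, then $F_T(m)=0$ whenever $|\tau_m-t|\le\Delta$. So suppose that $\xi>0$.

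\emph{Step 1: the offset.} Put $x_j=(\theta(\gamma_j)-\omega)/\pi$, so that $\gamma_j\in(\tau_{m-1},\tau_m]$ if and only if $\lceil x_j\rceil=m$. By \eqref{eq:phase},
\[
x_j-j-k_T=h(y_j)+o(1),\qquad h(y)=-\frac{U+\varphi_0+2\omega+\Im G(\xi+iy)}{2\pi}.
\]
If $\tau_m=t+\Delta y$ with $|y|\le1$, then $\tau_{m+K}=t+\Delta(y+v+o(1))$.

\emph{Step 2: two sets of starting points.} Let $\mathcal A$ be the set of $y\in[-1,1]$ for which $h$ takes no integer value on $[y,y+v]$. Let $\mathcal B$ be the set for which $h$ takes values on both sides of some integer on $[y,y+v]$. Both sets are relatively open.

For $y$ in a compact subset of $\mathcal A$ and large $T$, the integer $\lceil x_j\rceil-j$ is constant while $y_j$ lies within a small fixed distance of $[y,y+v]$. Each of the $K$ intervals then contains exactly one solution, so $F_T(m)=1$. For $y$ in a compact subset of $\mathcal B$ and large $T$, this integer takes two different values on the solutions in $(\tau_m,\tau_{m+K}]$, so $F_T(m)=0$.

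\emph{Step 3: averaging over the phase.} Fix $y$ and condition on $(X,G)$. Then $h([y,y+v])$ is an interval of given length, whose position modulo $1$ is uniform. Almost surely neither endpoint is an integer, so $y\in\mathcal A\cup\mathcal B$. By vertical stationarity of the increments of $G$, the probability that $\xi>0$ and $y\in\mathcal A$ is $p(u)$.

By Fubini's theorem, $\mathcal A\cup\mathcal B$ almost surely has full measure in $[-1,1]$. The rescaled Gram points have spacing $(2\pi+o(1))/V$. So the hypothesis of Lemma~\ref{lem:average} holds with $H=\frac12\mathbf 1_{\xi>0}\operatorname{meas}\mathcal A$, and $\E H=p(u)$.
\end{proof}

Theorem~A is the case $\nu=0$.

\section{The spacing law}\label{sec:spacing}

We measure the deviation from a vertical arithmetic progression by
\[
E_j(K)=\frac L{2\pi i}(\rho_{j+K}-\rho_j)-K,\qquad\text{so that}\qquad\Re E_j(K)=\frac L{2\pi}(\gamma_{j+K}-\gamma_j)-K .
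\]
Let $\xi_+$ have the law of $\nu-X$ conditioned to be positive. Let $\Theta$ be uniform on $\mathbb R/\pi\mathbb Z$, and let $W$ have independent standard Gaussian real and imaginary parts. Take these three variables to be independent.

\begin{theorem}\label{thm:spacing}
Let $f$ be a target of level $\nu$. There are $(\Phi(\nu)+o(1))N_T$ detached solutions with $T<\gamma\le2T$. Choose $\rho_j$ uniformly among them, and let $K=K(T)$ be a positive integer. Then the following limits hold in distribution.
\begin{enumerate}
\item[(a)] If $K=o(\sqrt\lambda)$, then
\[
\Bigl(\frac{(\frac12-\beta_j)L}V,\ \theta(\gamma_j)\bmod\pi,\ \frac{2\sqrt\lambda}K\,E_j(K)\Bigr)\longrightarrow\Bigl(\xi_+,\ \Theta,\ \frac W{\xi_+}\Bigr).
\]
\item[(b)] If $K\sim u\sqrt\lambda$ with $0<u<\infty$, then
\[
E_j(K)\longrightarrow W\sqrt{\frac1{8\pi^2}\log\Bigl(1+\frac{2\pi^2u^2}{\xi_+^2}\Bigr)}.
\]
\end{enumerate}
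\end{theorem}
\begin{proof}
Put $v=\lim2\pi K/V$, so that $v=0$ in (a) and $v=2\sqrt2\,\pi u$ in (b). Take a regular sequence with $\xi=\nu-X>0$, and apply Proposition~\ref{prop:local} with $R=v+2$. If $|y_j|\le1$, then $\rho_{j+K}$ lies in the window. We have $L(\rho_{j+K}-\rho_j)=-V\,\overline{(w_{j+K}-w_j)}$, so \eqref{eq:lattice} gives the exact formula
\begin{equation}\label{eq:exact}
E_j(K)=\frac1{2\pi i}\,\overline{\bigl(g_T(w_{j+K})-g_T(w_j)\bigr)}.
\end{equation}
Since $g_T'\to G'$ locally uniformly, \eqref{eq:lattice} also gives $w_{j+K}-w_j=(1+o(1))\,2\pi iK/V$.

(a) Here $w_{j+K}-w_j\to0$, and $2\sqrt\lambda=2\sqrt2\,V$. So \eqref{eq:exact} becomes
\[
\frac{2\sqrt\lambda}K\,E_j(K)=-2\sqrt2\;\overline{G'(\xi+iy_j)}+o(1).
\]
Let $\psi$ be a bounded continuous function of the triple in (a). Let $F_T(j)$ be its value if $\rho_j$ is detached, and $0$ otherwise. The $y_j$ have spacing $(2\pi+o(1))/V$, so the window sum is a Riemann sum. By \eqref{eq:phase} and Proposition~\ref{prop:local}(a), the hypothesis of Lemma~\ref{lem:average} holds with
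\[
H=\frac{\mathbf 1_{\xi>0}}2\int_{-1}^1\psi\Bigl(\xi,\ -\frac{U+\varphi_0+\Im G(\xi+iy)}2,\ -2\sqrt2\;\overline{G'(\xi+iy)}\Bigr)\,dy .
\]
Given $(X,G)$, the second argument is uniform modulo $\pi$. Given $X$, the third is a circularly symmetric Gaussian with mean square $2/\xi^2$, by \eqref{eq:cov}, so it has the law of $W/\xi$. Hence
\[
\E H=\Phi(\nu)\,\E\psi(\xi_+,\Theta,W/\xi_+).
\]
Taking $\psi=1$ counts the detached solutions, and a general $\psi$ gives (a).

(b) Now \eqref{eq:exact} gives
\[
E_j(K)=\frac1{2\pi i}\,\overline{\bigl(G(\xi+iy_j+iv)-G(\xi+iy_j)\bigr)}+o(1).
\]
For fixed $y$ in place of $y_j$, and given $X$, the main term is a circularly symmetric Gaussian with mean square $(4\pi^2)^{-1}\log(1+2\pi^2u^2/\xi^2)$, by \eqref{eq:cov}. Conclude as in (a).
\end{proof}

For a constant target $\xi_+$ has the law of $|X|$, and $\Re W/|X|$ is a standard Cauchy variable. This proves Theorem~B.

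\begin{remark}
By part (a), the detached solutions are uniformly distributed relative to the Gram points. So they obey Gram's law for every shift $\omega$, without favouring any position inside the intervals. For targets $c(-s)^\kappa$ with $\kappa$ large, by contrast, the solutions keep away from the suitably shifted Gram points \cite{Goulden}.
\end{remark}

\section{Solutions to the right of the critical line}\label{sec:right}

For real $\varphi$, the function $e^{i\varphi}f$ is a target of the same level as $f$. Let $R_T(\varphi)$ be the total number of solutions of the two equations $\zeta(s)=\pm e^{i\varphi}f(s)$ with $T<\gamma\le2T$ and $\beta>\frac12$. Put
\[
\vartheta(t)=\theta(t)+\arg f(\tfrac12+it),\qquad\Omega_T=\{t\in(T,2T]:\ |\zeta(\tfrac12+it)|>|f(\tfrac12+it)|\},
\]
\[
B_T(\varphi)=\frac1{N_T}\#\{g\in\Omega_T:\ \vartheta(g)+\varphi\in\pi\mathbb Z\}.
\]
By \eqref{eq:chi} and (S2), $\vartheta'=\frac12L+O(1)$ on $[T-1,2T+1]$.

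\begin{lemma}\label{lem:wind}
For fixed $\varphi$ we have $R_T(\varphi)\le N_TB_T(\varphi)+O(T)$. If neither equation has solutions of large height on the critical line, then $R_T(\varphi)=N_TB_T(\varphi)+O(T)$.
\end{lemma}
\begin{proof}
We may take $\varphi=0$. On the critical line $\zeta/f=e^{-i\vartheta(t)}Z(t)/|f|$, where Hardy's function $Z$ is real. So $\zeta/f$ meets the ray $(1,\infty)$ only at points $g$ with $\vartheta(g)\in\pi\mathbb Z$. At such a point its argument has derivative $-\vartheta'(g)<0$. Every crossing of the ray is therefore clockwise about $1$.

Suppose that $\zeta\ne f$ on the line. As $t$ runs from $T$ to $2T$, the argument of $\zeta-f=f\cdot(\zeta/f-1)$ then changes by
\[
-2\pi\,\#\{g\in(T,2T]:\ (\zeta/f)(\tfrac12+ig)\in(1,\infty)\}+O(1).
\]
Apply the argument principle on $[\frac12,\sigma_1]\times[T,2T]$, moving the horizontal sides slightly if necessary. By Lemma~\ref{lem:known}(a) and (b), the number of solutions of $\zeta=f$ with $\beta>\frac12$ equals the number of these $g$, up to $O(T)$. Adding the same count for $-f$ proves the second claim.

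In general, replace $f$ by $(1+\varepsilon)f$, where $\varepsilon>0$ is small in terms of $T$ and is chosen so that there are no solutions on the segment of the line. Solutions with $\beta>\frac12$ persist, by Hurwitz's theorem, while $\Omega_T$ can only shrink. This proves the first claim.
\end{proof}

\begin{theorem}\label{thm:right}
Let $f$ be a target of level $\nu$, and put $q=1-\Phi(\nu)$.
\begin{enumerate}
\item[(a)] For every $\varphi$, $R_T(\varphi)\le(q+o(1))N_T$.
\item[(b)] Every sequence $T\to\infty$ has a subsequence with the following property. For all but countably many $\varphi$, neither equation has a solution of large height on the critical line, and $R_T(\varphi)\sim qN_T$ along the subsequence.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the upper bound.} A window $|g-t|\le\Delta$ contains $(1+o(1))V/\pi$ points with $\vartheta(g)+\varphi\in\pi\mathbb Z$. Arguing as for \eqref{eq:fubini}, we see that $B_T(\varphi)$ is at most the probability that the window meets $\Omega_T$, plus $o(1)$. Along a regular sequence with $X<\nu$ the window eventually misses $\Omega_T$, by Proposition~\ref{prop:local}(b). So $B_T(\varphi)\le q+o(1)$, uniformly in $\varphi$. With Lemma~\ref{lem:wind} this proves (a).

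\emph{Step 2: the mean.} By Selberg's central limit theorem (see \cite{RS}), $\log|\zeta(\frac12+it)|/V$ is asymptotically a standard Gaussian. So $\operatorname{meas}\Omega_T\sim qT$, and
\[
\frac1\pi\int_0^\pi B_T(\varphi)\,d\varphi=\frac1{\pi N_T}\int_{\Omega_T}\vartheta'(t)\,dt\longrightarrow q .
\]

\emph{Step 3: bounded variation.} On the critical line, $|\zeta|^2-|f|^2$ equals the holomorphic function
\[
H_f(s)=\zeta(s)\zeta(1-s)-f(s)\overline{f(1-\bar s)}.
\]
For $t\asymp T$ we have $|H_f(2+it)|\gg T^{3/2}$, and $H_f(s)\ll T^{O(1)}$ for $|s-2-it|\le3$. By Jensen's formula, $H_f$ has $O(N_T)$ zeros on the line between heights $T$ and $2T$. So $\Omega_T$ is a union of $O(N_T)$ intervals. Each of them contributes to $N_TB_T$ a function of $\varphi$ whose total variation on $[0,\pi]$ is $O(1)$. Hence the total variation of $B_T$ is bounded independently of $T$.

\emph{Step 4: conclusion.} By Helly's selection theorem, along a subsequence $B_T$ converges at every point of $[0,\pi]$ to a function $B_\infty$ of bounded variation. By Steps~1 and~2, $B_\infty\le q$ and $B_\infty$ has mean $q$. So $B_\infty=q$ at every point of continuity, that is, outside a countable set.

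A solution of $\zeta=\pm e^{i\varphi}f$ on the critical line is a zero of $H_f$, and it determines $\varphi$ modulo $\pi$. So such solutions exist for only countably many $\varphi$. For all other $\varphi$ with $B_\infty(\varphi)=q$, Lemma~\ref{lem:wind} gives (b).
\end{proof}

The two equations have $(2+o(1))N_T$ solutions with $T<\gamma\le2T$ between them, and $q=\frac12$ for a constant target. If $a$ is purely imaginary, the $a$-points in the lower half-plane are the conjugates of the $(-a)$-points in the upper half-plane. This proves Theorem~C and completes the proof of Theorem~D.

\section{Open problems}\label{sec:open}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Separate $a$ from $-a$ in Theorem~C. By the proof of Lemma~\ref{lem:wind}, one has to show that $\zeta(\frac12+ig)/a$ takes each sign equally often, among the points $g$ where it is real and of modulus greater than $1$.
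\item Remove the subsequence and the exceptional set from Theorem~C(ii).
\item Find the spacing law of the $a$-points that are not detached. We expect the GUE law, and we expect this to be as hard as the corresponding problem for the zeros.
\end{enumerate}

\end{document}
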